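\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\textbf{\Large Pulsating fronts for fractional reaction-diffusion equations\\ in periodic media}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pulsating fronts of $\partial_tu+(-\Delta)^su=f(x,u)$ in $\R^N$, when $f$ is periodic in $x$ and is either of ignition type or monostable with $f(x,u)\sim a(x)u^p$ near $u=0$. The reaction may vanish on part of the periodicity cell. Fronts exist if and only if $s>1/2$ and, in the monostable case, $p\geq 2s/(2s-1)$. In every direction there is then a single speed in the ignition case and a closed half-line of speeds in the monostable case. Each front is increasing in time and is unique up to translation, with no a priori assumption on its decay, and we compute its algebraic tail. We also prove the Freidlin--G\"artner formula for the spreading of compactly supported solutions. Uniqueness rests on a flux identity which rules out oscillations of the difference of two fronts at infinity.

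\textbf{Keywords:} fractional Laplacian, periodic media, pulsating fronts, ignition, weak Allee effect, spreading speed.

\textbf{AMS Subject Classification (2020):} 35C07; 35R11, 35K57, 35B40.
\end{abstract}

\section{Introduction and main results}
We study the semilinear equation
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^su=f(x,u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $N\geq1$, $0<s<1$, and $f$ is $\Z^N$-periodic in $x$. It describes a population, or a temperature, which disperses by long jumps through a heterogeneous medium.

When $s=1$, invasions in periodic media are governed by pulsating fronts, a notion which goes back to Shigesada, Kawasaki and Teramoto \cite{SKT}. Xin \cite{Xin} and Berestycki and Hamel \cite{BH} constructed such fronts in every direction. Their speeds determine the shape of the invaded region through the formula of G\"artner and Freidlin \cite{GF}, which was extended beyond the KPP case by Weinberger \cite{W} and Rossi \cite{Rossi}. When $s<1$, long jumps may accelerate the invasion, and fronts can only exist if the reaction is weak enough near $u=0$. Our aim is to determine when \eqref{eq} has pulsating fronts, and to describe all of them.

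\subsection{Setting of the problem}
Let $\T^N=\R^N/\Z^N$ and $\Omega=\R\times\T^N$. A bar denotes the mean over $\T^N$, so that $\overline U(z)=\int_{\T^N}U(z,x)\,dx$. We write $A\asymp B$ if $A/B$ lies between two positive constants. All asymptotic relations in $z$ are uniform with respect to $x\in\T^N$. Solutions of \eqref{eq} take values in $[0,1]$ and are understood in the mild sense. By Schauder estimates \cite{FR}, entire solutions are classical, and $\partial_tu$ is bounded and continuous.

Throughout the paper $f\in C^1(\T^N\times[0,1])$ satisfies the following conditions.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $f\geq0$, $f(\cdot,1)\equiv0$, and there is $\theta\in[0,1)$ such that $f(\cdot,u)\equiv0$ for $0\le u\leq\theta$ and $f(\cdot,u)\not\equiv0$ for $\theta<u<1$.
\item\label{F2} $\partial_uf\leq0$ in $\T^N\times[1-\delta,1]$ for some $\delta\in(0,1-\theta)$, and $\partial_uf(\cdot,1)\not\equiv0$.
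\end{enumerate}
We also assume that $f$ is of one of the following two types.
\begin{enumerate}
\item[(I)] \emph{Ignition type:} $\theta>0$.
\item[(P)] \emph{Power type:} $\theta=0$, and there are $p\geq1$ and a continuous function $a\geq0$ with $\overline a>0$ such that $u^{1-p}\partial_uf(x,u)\to p\,a(x)$ as $u\to0$, uniformly in $x$.
\end{enumerate}

\begin{definition}\label{def}
A \emph{pulsating front} with direction $e\in\mathbb S^{N-1}$ and speed $c\neq0$ is an entire solution of \eqref{eq} of the form $u(t,x)=U(x\cdot e-ct,x)$, where the \emph{profile} $U:\Omega\to[0,1]$ satisfies
$$
\lim_{z\to-\infty}U(z,x)=1,\qquad \lim_{z\to+\infty}U(z,x)=0 .
$$
We identify a front with its profile, and call it \emph{monotone} if $U$ is nonincreasing in $z$.
\end{definition}

Let us recall what is known when $s<1$ and $f$ does not depend on $x$. In the KPP case, Cabr\'e and Roquejoffre \cite{CR} proved that level sets move exponentially fast. Mellet, Roquejoffre and Sire \cite{MRS} constructed ignition fronts for $s>1/2$ and studied their algebraic decay. Gui and Huan \cite{GH} showed that there are none for $s\leq1/2$, and found that monostable fronts exist exactly when $s>1/2$ and
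$$
p\geq p_s:=\frac{2s}{2s-1}.
$$
The acceleration which occurs otherwise is quantified in \cite{CGZ,ZZ}. The recent preprint \cite{mixed}, on the sum of a local and a fractional diffusion, distinguishes fronts with fast and slow tails. Its Section~9 lists as open the uniqueness of slow and threshold fronts, as well as the decay of the front of minimal speed, and notes that the latter is open for $(-\Delta)^s$ too.

In periodic media, the results we know of for \eqref{eq} concern accelerating invasions of KPP type \cite{CCR,ST}. Pulsating fronts for nonlocal dispersal were obtained in \cite{CDM}, for compactly supported kernels and KPP reactions. In the monostable case, the abstract theory of \cite{W} attaches to the time-one map a speed in $(0,\infty]$, and yields waves for that map when this speed is finite. It does not decide finiteness, says nothing on uniqueness or decay, and does not cover ignition reactions. To our knowledge, the existence, uniqueness and decay of pulsating fronts for \eqref{eq} have remained open, even when $N=1$.

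\subsection{Statement of the results}
Let $c^*(e)$ be the infimum of the speeds of the pulsating fronts with direction $e$. The condition which separates existence from nonexistence is
\begin{equation}\label{C}
s>\tfrac12,\quad\text{and either (I) holds, or (P) holds with } p\geq p_s .
\end{equation}
We put
$$
\kappa_s=\frac{\Gamma(2s)\sin(\pi s)}{\pi},\qquad A_s=\frac{\kappa_s}{2s-1}.
$$

\begin{theorem}\label{T1}
Assume \eqref{C}. Let $u$ be a pulsating front with direction $e$, speed $c$ and profile $U$. Then $c>0$ and $\partial_tu>0$, and every front with the same direction and speed is a translate of $u$ in time. As $z\to+\infty$, the profile behaves as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \textup{(I)} holds, or if \textup{(P)} holds with $p>p_s$ and $c=c^*(e)$, then
\begin{equation}\label{fast}
U(z,x)\sim\frac{A_s}{c}\,z^{1-2s}.
\end{equation}
\item If \textup{(P)} holds with $p>p_s$ and $c>c^*(e)$, then
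\begin{equation}\label{slow}
U(z,x)\sim\Big(\frac{c}{(p-1)\,\overline a\,z}\Big)^{1/(p-1)}.
\end{equation}
\item If \textup{(P)} holds with $p=p_s$, then
\begin{equation}\label{crit}
U(z,x)\sim Bz^{1-2s}\quad\text{for some $B>0$ with}\quad cB=A_s+\frac{\overline a\,B^p}{2s-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{C}. Then $c^*(e)$ lies between two positive constants independent of $e$. A pulsating front with direction $e$ and speed $c$ exists if and only if $c=c^*(e)$ in case \textup{(I)}, and if and only if $c\geq c^*(e)$ in case \textup{(P)}.
\end{theorem}

\begin{theorem}\label{T3}
If \eqref{C} fails, then \eqref{eq} has no pulsating front, whatever the direction and the speed.
\end{theorem}

The minimal speeds also describe the Cauchy problem. Under \eqref{C}, the set
$$
\cW=\{x\in\R^N:\ x\cdot e\leq c^*(e)\text{ for all }e\in\mathbb S^{N-1}\}
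$$
is a compact convex neighbourhood of the origin, by Theorem \ref{T2}.

\begin{theorem}\label{T4}
Assume \eqref{C} and let $\eta\in(\theta,1)$. There is $\rho>0$ with the following property. If $u_0$ is continuous and compactly supported, $0\leq u_0<1$, and $u_0\geq\eta$ in $B_\rho$, then the solution with initial datum $u_0$ satisfies, as $t\to+\infty$,
\begin{align*}
u(t,tx)&\to1\quad\text{uniformly on compact subsets of the interior of }\cW,\\
u(t,tx)&\to0\quad\text{uniformly on closed sets disjoint from }\cW.
\end{align*}
In particular, the spreading speed in a direction $\omega$ is $\inf_{e\cdot\omega>0}c^*(e)/(e\cdot\omega)$.
\end{theorem}

\begin{remark}
The tails do not oscillate at leading order. The medium enters \eqref{fast} only through the speed, and \eqref{slow} only through the mean of $a$. The threshold $p_s$ is the same as in homogeneous media, however small the support of $a$ may be. In case \textup{(iii)} the equation for $B$ may have two roots, and we do not determine which one occurs.
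\end{remark}

\subsection{Elements of the proof}
The equation for the profile is degenerate on $\Omega$. We replace it by a convolution equation, of the kind studied on the line by Diekmann and Kaper \cite{DK}. Its kernel is the law of the stable process at an exponential time, seen from the moving frame. Since $c\neq0$, this law has a positive density on $\Omega$ for every direction, rational or not.

For existence, we avoid elliptic regularization by solving a fixed-point problem on truncated cylinders with Schauder's theorem, as is done for local systems in \cite{DDG}. Here the speed is one of the unknowns and is fixed by a normalization, as in \cite{BNS}. Monostable reactions are approximated by ignition ones, as in \cite{BH}. The proof of Theorem \ref{T4} follows the geometric argument of Rossi \cite{Rossi}.

The main new point is uniqueness. The classical method, used for periodic KPP fronts by Hamel and Roques \cite{HR}, identifies a translation from the leading term of an exponential tail and then slides \cite{BN}. Here all translates of a front have the same leading term. We show instead that the difference of two fronts has a constant sign near $z=+\infty$, unless its integral vanishes. The reason is that long jumps carry the total mass of the difference to infinity, where it produces a term of order $z^{-2s}$. The integral vanishes for at most one translation, and sliding then applies.

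\subsection{Examples}
Let $a\in C^1(\T^N)$ be nonnegative and not identically zero. The combustion nonlinearity $f=a(x)(u-\theta)_+^2(1-u)$, with $0<\theta<1$, is of type (I). It has a pulsating front, unique in each direction, if and only if $s>1/2$.

The nonlinearity $f=a(x)u^p(1-u)$ models a weak Allee effect in a patchy habitat, and is of type (P). For $p=2$ there is no front for any $s<1$. For $p=3$ fronts exist if and only if $s\geq3/4$. When $p=3$ and $s=3/4$, the equation in \eqref{crit} gives $c^*(e)\geq\frac32(2\overline a/\pi)^{1/3}$ in every direction.

\medskip
\noindent\emph{Outline of the paper.} Section \ref{s2} sets up the convolution equation and gives first bounds. Section \ref{s3} treats tails and uniqueness. Sections \ref{s4} and \ref{s5} deal with existence and nonexistence, and Section \ref{s6} with spreading. Two kernel estimates are proved in the appendix.

\section{Preliminaries}\label{s2}
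Let $(X_t)$ be the stable process generated by $-(-\Delta)^s$, and let $P_t$ be its density. Fix a direction $e$. Then $Y_t=X_t\cdot e$ is the one-dimensional process of the same index. We denote its density by $Q_t$. The classical estimates \cite{BG,BJ} read
\begin{equation}\label{heat}
P_t(y)\asymp\frac{t}{(t^{1/2s}+|y|)^{N+2s}},\qquad t^{1/2s}|\nabla P_t|+t|\partial_tP_t|\leq CP_t .
\end{equation}
They hold for $Q_t$ with $N=1$, and $r^{2s}\,\PP(Y_t>r)\to\kappa_st$ as $r\to+\infty$.

Fix $L>2\max|\partial_uf|$. Two solutions of the Cauchy problem satisfy
\begin{equation}\label{dep}
(u-v)_+(t,\cdot)\leq e^{Lt}P_t*(u-v)_+(0,\cdot).
\end{equation}

For $c\neq0$ and $\Phi$ bounded on $\Omega$, set
$$
\cS_t\Phi(z,x)=\E\,\Phi(z+ct+Y_t,\,x+X_t),\qquad \cK_c=\int_0^\infty Le^{-Lt}\cS_t\,dt .
$$
Suppose that $W$ and $H$ are bounded, and that $w=W(x\cdot e-ct,x)$ solves $\partial_tw+(-\Delta)^sw=H(x\cdot e-ct,x)$. Duhamel's formula gives
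\begin{equation}\label{duh}
W=\cS_TW+\int_0^T\cS_tH\,dt\quad(T>0),\qquad W=\cK_c(W+H/L).
\end{equation}
The function $g(x,u)=u+f(x,u)/L$ is strictly increasing in $u$, with $g(\cdot,0)=0$ and $g(\cdot,1)=1$. Profiles of entire solutions are exactly the solutions $U:\Omega\to[0,1]$ of
\begin{equation}\label{fix}
U=\cT_cU,\qquad\text{where }\ \cT_c\Phi:=\cK_c\big[g(\cdot,\Phi)\big].
\end{equation}

For the rest of this section, let $s>1/2$ and $c>0$. Let $\zeta$ be an exponential time of mean $1/L$, independent of $X$, and put $\xi=c\zeta+Y_\zeta$. Then $\cK_c\Phi(z,x)=\E\,\Phi(z+\xi,x+X_\zeta)$. We shall use three facts.

First, the map $(t,y)\mapsto(ct+y\cdot e,y)$ is a linear isomorphism. It sends $\{t>0\}$ onto a half-space whose projection on $\Omega$ is all of $\Omega$. Hence $\cK_c$ is the convolution with an almost everywhere positive probability density on $\Omega$, which depends continuously on $c$ in $L^1(\Omega)$. In particular the functions $\cT_c\Phi$, $0\leq\Phi\leq1$, are equicontinuous, locally uniformly in $c>0$.

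Second, $\cT_c$ preserves order and commutes with translations in $z$. If $\Phi$ is nonincreasing in $z$, then $\cT_c\Phi$ is nonincreasing in both $z$ and $c$.

Third,
\begin{equation}\label{xi}
\E\xi=\frac cL>0,\qquad\PP(|\xi|>r)\leq Cr^{-2s},\qquad\lim_{r\to+\infty}r^{2s}\,\PP(\xi<-r)=\frac{\kappa_s}L .
\end{equation}
The limit follows by conditioning on $\zeta$ and by dominated convergence.

\begin{lemma}\label{mono}
Let $U$ be a solution of \eqref{fix} which is nonincreasing in $z$. Its limits at $z=\pm\infty$ are uniform, and they are constants in $[0,\theta]\cup\{1\}$. If $U(+\infty,\cdot)=0$ and $U\not\equiv0$, then $U$ is a front and $\partial_zU<0$.
\end{lemma}
\begin{proof}
By equicontinuity, each limit $q(x)$ is uniform and continuous. It satisfies $q=\cK_cq+\cK_cf(\cdot,q)/L$. Evaluating at a minimum point, we see that $q$ is constant and that $f(\cdot,q)\equiv0$. This proves the first claim.

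Suppose that $U(+\infty,\cdot)=0$ and $U(-\infty,\cdot)\leq\theta$. Then $U=\cK_c^nU$ for all $n$, and $\cK_c^nU\to0$ by the law of large numbers. So $U\not\equiv0$ forces $U(-\infty,\cdot)=1$. Finally, $\partial_zU=\cK_c[\partial_ug(\cdot,U)\,\partial_zU]$ is nonpositive and not identically zero, hence negative.
\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{kernel}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U$ is a front, then $U(z,x)\asymp\overline U(z)$ and $1-U(z,x)\asymp1-\overline U(z)$ in $\Omega$.
\item The function $G(r)=\int_0^\infty Q_t(r+ct)\,dt$ satisfies $G(r)\asymp(1+r_+)^{1-2s}$ in $\R$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{crude}
Let $U$ be a front. Put $F=\overline{f(\cdot,U)}$ and $I(z)=\int_z^\infty F$. Then $F\in L^1(\R)$, the function $\max_x(1-U)$ is integrable near $-\infty$, and
\begin{equation}\label{two}
C^{-1}\big(I(z)+z^{1-2s}\big)\leq U(z,x)\leq C\big(I(z/2)+z^{1-2s}\big)\qquad(z\geq1).
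\end{equation}
In case \textup{(P)}, $F\asymp\overline U^p$ for large $z$. Moreover $I(z)=O(z^{-1/(p-1)})$ if $p>1$, while $I$ decays exponentially if $p=1$.
\end{lemma}
\begin{proof}
Since $cT+Y_T\to+\infty$ in probability, $\cS_TU\to0$ as $T\to\infty$. Averaging \eqref{duh} over $\T^N$, we obtain $\overline U=G*F$. In particular $F\not\equiv0$. By Lemma \ref{kernel}(ii), $I\leq C\overline U\le C$, so $F\in L^1$. The lower bound in \eqref{two} now follows from Lemma \ref{kernel}, and so does the upper bound after splitting the convolution at $z/2$.

By \ref{F2} and Lemma \ref{kernel}(i), $F\geq C^{-1}\max_x(1-U)$ near $-\infty$, so this maximum is integrable there. In case (P) we have $f=(a(x)+o(1))u^p$ as $u\to0$, and Lemma \ref{kernel}(i) gives $F\asymp\overline U^p$. Hence $-I'\geq C^{-1}I^p$ for large $z$, which gives the last claim.
\end{proof}

\section{Qualitative properties of pulsating fronts}\label{s3}
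In this section we assume \eqref{C}. All fronts have the direction $e$ and a positive speed.

\subsection{Behaviour at the leading edge}
The following lemma reduces the study of tails to ordinary differential equations.

\begin{lemma}\label{flux}
Let $U$ and $V$ be fronts with speed $c$, and consider one of the two cases
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W=U$, $H=f(\cdot,U)$ and $0<\gamma\leq2s-1$;
\item $W=U-V$, $H=f(\cdot,U)-f(\cdot,V)$ and $0<\gamma<2s$.
\end{enumerate}
Suppose that $W=O(z^{-\gamma})$ and $H=O(z^{-\gamma-1})$ as $z\to+\infty$. Put $J(z)=\int_z^\infty\overline H$ and $\varepsilon_0=(2s-1)/8$. Then
\begin{equation}\label{exp}
cW(z,x)=J(z)+\Lambda(z)+O(z^{-\gamma-\varepsilon_0})+o(z^{-2s}).
\end{equation}
In case \textup{(a)}, $\Lambda(z)\sim A_sz^{1-2s}$. In case \textup{(b)}, $\Lambda(z)=O(z^{-2s}+z^{-\gamma-\varepsilon_0})$, and if $\gamma>1$ then $z^{2s}\Lambda(z)\to\kappa_s\int_\R\overline W$.
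\end{lemma}
\begin{proof}
\emph{Step 1. Local oscillation.} Let $M(y)=\max_x|W(y,x)|$ and let $z$ be large. In case (b), Lemma \ref{crude} gives
\begin{equation}\label{mass}
\int_{-\infty}^{z/2}M\leq C(1+z^{1-\gamma}\log z).
\end{equation}
In case (a), $M\leq1$ and $\gamma+1\le2s$. So in both cases
$$
\int_{-\infty}^{z/2}(z-y)^{-1-2s}M(y)\,dy\leq Cz^{-\gamma-1}.
$$
Now $|H|\leq L|W|$ and $Q_t(r)\leq Ct|r|^{-1-2s}$. Distinguishing whether or not $z+ct+Y_t\geq z/2$, we get
$$
\cS_t|W|(z,x)\leq C(z^{-\gamma}+tz^{-\gamma-1}),\qquad\cS_t|H|(z,x)\leq C(1+t)z^{-\gamma-1}.
$$

Let $|z'-z|\leq1$ and $x,x'\in[0,1]^N$. Define $t,t'$ by $z=x\cdot e-ct$ and $z'=x'\cdot e-ct'$, so that $|t-t'|\leq C$. Write Duhamel's formula at $(t,x)$ and at $(t',x')$, starting from the same time $t-T$, where $T=z^{1/4}$. By \eqref{heat},
$$
|P_{T+t'-t}(x'-y)-P_T(x-y)|\leq CT^{-1/2s}P_T(x-y).
$$
Therefore
\begin{equation}\label{osc}
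|W(z',x')-W(z,x)|\leq CT^{-1/2s}z^{-\gamma}+CT^2z^{-\gamma-1}\leq Cz^{-\gamma-1/8}.
\end{equation}

\emph{Step 2. The flux identity.} The mean of the second formula in \eqref{duh} is
$$
\overline W(y)-\E\,\overline W(y+\xi)=L^{-1}\E\,\overline H(y+\xi).
$$
We integrate over $y\in(z,Z)$ and let $Z\to+\infty$. Since $\E|\xi|<\infty$ and $\overline H\in L^1$, this gives
\begin{equation}\label{id}
L\int_\R\omega(r)\,\overline W(z+r)\,dr=\E\,J(z+\xi),\qquad
\omega(r)=\begin{cases}\PP(\xi>r),&r>0,\\-\PP(\xi<r),&r<0.\end{cases}
\end{equation}
By \eqref{xi}, $L\int\omega=c$ and $|\omega(r)|\leq C(1+|r|)^{-2s}$. Letting $z\to-\infty$, we find that $J(-\infty)=0$ in case (b).

For $r\geq-z/2$, \eqref{osc} yields
$$
|\overline W(z+r)-\overline W(z)|\leq Cz^{-\gamma}\min\big(1,(1+|r|)z^{-1/8}\big).
$$
The integral of this bound against $|\omega|$ is $O(z^{-\gamma-\varepsilon_0})$. The left side of \eqref{id} is thus $c\overline W(z)-\Lambda(z)+O(z^{-\gamma-\varepsilon_0})$, where
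$$
\Lambda(z)=L\int_{-\infty}^{z/2}\PP(\xi<y-z)\,\overline W(y)\,dy .
$$
For $r\geq-z/2$ we also have $|J(z+r)-J(z)|\leq C|r|z^{-\gamma-1}$. Hence the right side of \eqref{id} equals
$$
J(z)+O(z^{-\gamma-1})+\E\big[J(z+\xi)\one_{\{\xi<-z/2\}}\big].
$$
In case (a) the last term is $O(z^{-2s})=O(z^{-\gamma-1})$. In case (b) it is $o(z^{-2s})$, because $J(\pm\infty)=0$ and, by \eqref{xi}, $\PP(|z+\xi|\leq R)=o(z^{-2s})$ for every fixed $R$. Together with \eqref{osc}, this proves \eqref{exp}.

\emph{Step 3. The term $\Lambda$.} In case (a), substitute $y=zy'$. Dominated convergence and \eqref{xi} give
$$
z^{2s-1}\Lambda(z)\to\kappa_s\int_{-\infty}^0(1-y')^{-2s}\,dy'=A_s .
$$
In case (b), the bound on $\Lambda$ follows from \eqref{xi} and \eqref{mass}. If $\gamma>1$, then $\overline W\in L^1$, and the limit again follows by dominated convergence.
\end{proof}

We call a front \emph{fast} if it satisfies \eqref{fast}.

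\begin{proposition}\label{tails}
In case \textup{(I)} every front is fast. In case \textup{(P)}, every front satisfies \eqref{fast} or \eqref{slow} if $p>p_s$, and \eqref{crit} if $p=p_s$. In all cases, $\liminf_{z\to+\infty}z^{2s-1}U\geq A_s/c$.
\end{proposition}
\begin{proof}
In case (I), $I(z)=0$ for large $z$. We conclude by \eqref{two} and by Lemma \ref{flux} with $\gamma=2s-1$.

In case (P), put $\alpha=1/(p-1)\leq2s-1$. By Lemma \ref{crude}, $U=O(z^{-\alpha})$ and $f(\cdot,U)=O(z^{-\alpha-1})$. So Lemma \ref{flux} applies with $\gamma=\alpha$. We shall use the following elementary fact. If $h$ is continuous with finitely many zeros, a bounded solution of $zy'=h(y)+o(1)$ converges to a zero of $h$.

Let $p=p_s$, so that $\alpha=2s-1$, and set $y=(z^\alpha I+A_s)/c$. Then $z^\alpha U=y+o(1)$ and
$$
zy'=\alpha(y-A_s/c)-\overline a\,y^p/c+o(1).
$$
This proves \eqref{crit}, with $B>A_s/c$.

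Let $p>p_s$ and set $y=z^\alpha I/c$. Then $z^\alpha U=y+O(z^{-\varepsilon})$ for some $\varepsilon>0$, and
$$
zy'=\alpha y-\overline a\,y^p/c+o(1).
$$
So either \eqref{slow} holds, or $y\to0$. In the second case $F=o(\overline U/z)$, and therefore $zy'=(\alpha+o(1))y+O(z^{-\varepsilon})$. Since $y$ is bounded, this forces $y=O(z^{-\varepsilon})$. Thus $U=O(z^{-\gamma})$ for some $\gamma>\alpha$. By \eqref{two}, any such exponent can be replaced by $\min(p\gamma-1,2s-1)$. As $\alpha$ is the repelling fixed point of $\gamma\mapsto p\gamma-1$, finitely many steps give $U=O(z^{1-2s})$. Then $I=o(z^{1-2s})$, and Lemma \ref{flux} with $\gamma=2s-1$ gives \eqref{fast}.
\end{proof}

\subsection{Sign of the difference of two fronts}
We say that $W$ is \emph{eventually signed} if, for some $R$, it is positive on $[R,\infty)\times\T^N$ or negative on this set.

\begin{proposition}\label{sign}
Let $U$ and $V$ be fronts with the same speed. If $W=U-V$ is not eventually signed, then $\overline W\in L^1(\R)$ and $\int_\R\overline W=0$.
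\end{proposition}
\begin{proof}
By Proposition \ref{tails}, $U$ and $V$ have the same leading term, since otherwise $W$ would be eventually signed. Write $H=f(\cdot,U)-f(\cdot,V)=qW$, where $q=\int_0^1\partial_uf(\cdot,V+\lambda W)\,d\lambda$. Then
$$
q=O(1/z),\qquad z\,\overline q(z)\to c\sigma\quad\text{for some }\sigma\in[0,2s).
$$
Indeed $\sigma=0$ for \eqref{fast} and $\sigma=p/(p-1)<2s$ for \eqref{slow}. For \eqref{crit}, $\sigma=p\,\overline aB^{p-1}/c<p(2s-1)=2s$.

We first show that $W=O(z^{-\gamma})$ for every $\gamma<2s$. This holds for some $\gamma>0$. Assume it for a given $\gamma<2s$, and take any $\gamma'\neq\sigma$ with $\gamma<\gamma'<\min(\gamma+\varepsilon_0,2s)$. By Lemma \ref{flux},
$$
cW=J+O(z^{-\gamma'}),\qquad -J'=\overline{qW}=\overline q\,J/c+O(z^{-\gamma'-1}).
$$
So $j=z^{\gamma'}J$ satisfies $zj'=(\gamma'-\sigma+o(1))j+O(1)$. As $\gamma'\neq\sigma$, either $j$ is bounded or $|j|\to\infty$. In the second case $W$ would be eventually signed. Hence $W=O(z^{-\gamma'})$, and the claim follows by iteration.

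Now take $\gamma\in(\max(1,2s-\varepsilon_0),2s)$. Then $\overline W\in L^1$. With $m=\int_\R\overline W$, Lemma \ref{flux} gives
$$
cW=J+(\kappa_sm+o(1))z^{-2s}.
$$
This time $j=z^{2s}J$ satisfies
$$
zj'=(2s-\sigma+o(1))j-\sigma\kappa_sm+o(1).
$$
Since $\sigma<2s$, either $|j|\to\infty$ or $j\to\sigma\kappa_sm/(2s-\sigma)$. The first case is excluded as before. Therefore
$$
cz^{2s}W\to\frac{2s\,\kappa_s}{2s-\sigma}\,m .
$$
As $W$ is not eventually signed, $m=0$.
\end{proof}

\subsection{Uniqueness and comparison of speeds}
Consider continuous functions $\Phi:\Omega\to[0,1]$ with the limits of Definition \ref{def}. Such a function is a \emph{subsolution} for the speed $c$ if $\Phi\leq\cT_c\Phi$, and a \emph{supersolution} if $\Phi\geq\cT_c\Phi$. We write $\Phi_\tau(z,x)=\Phi(z-\tau,x)$.

\begin{lemma}\label{slide}
Let $U$ be a subsolution and $V$ a supersolution for the same speed, and let one of them be nonincreasing in $z$. If $U<V$ for large $z$, then $U\leq V$ in $\Omega$. Consequently, it is impossible that, for every $\tau\in\R$, $U<V_\tau$ for large $z$.
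\end{lemma}
\begin{proof}
For $\tau\geq0$, let $(U^\tau,V^\tau)$ be $(U,V_\tau)$ if $V$ is nonincreasing, and $(U_{-\tau},V)$ otherwise. Put $W^\tau=U^\tau-V^\tau$. There is $R$ such that, for all $\tau\geq0$, we have $W^\tau<0$ for $z\geq R$ and $V^\tau\geq1-\delta$ for $z\leq-R$.

Suppose that $W^\tau\leq0$ for $|z|\leq R$. By \ref{F2}, $g(\cdot,U^\tau)-g(\cdot,V^\tau)\leq W^\tau_+$ in $\Omega$, and hence $W^\tau\leq\cK_cW^\tau_+$. The kernel is positive and $W_+^\tau$ vanishes on an open set, so $W^\tau$ has no positive maximum. Since $W^\tau\to0$ at $-\infty$, we get $W^\tau\leq0$ in $\Omega$.

Positivity of the kernel also gives $U<1$ and $V>0$. So $W^\tau\leq0$ for $|z|\leq R$ when $\tau$ is large, and then in all of $\Omega$. Let $\tau^*$ be the least $\tau\geq0$ with this property. As $W^{\tau^*}\not\equiv0$,
$$
W^{\tau^*}\leq\cK_c\big[g(\cdot,U^{\tau^*})-g(\cdot,V^{\tau^*})\big]<0 .
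$$
If $\tau^*>0$, then $W^\tau\leq0$ for $|z|\leq R$ when $\tau$ is slightly smaller, which contradicts minimality. So $U\leq V$. The last claim follows because $V_\tau\to0$ as $\tau\to-\infty$.
\end{proof}

\begin{proposition}\label{uniq}
Let $V$ be a monotone front with speed $c$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every front with speed $c$ is a translate of $V$.
\item Every fast front has speed at most $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $U$ be a front with speed $c$. Since $\int_\R(\overline V_\tau-\overline V_{\tau'})=\tau-\tau'$, Proposition \ref{sign} shows that $U-V_\tau$ is eventually signed for all $\tau$, with at most one exception. This difference is nonincreasing in $\tau$. By Lemma \ref{slide}, it cannot have the same eventual sign for all $\tau$. So there is $\tau_0\in\R$ such that it is eventually negative for $\tau>\tau_0$ and eventually positive for $\tau<\tau_0$. By Lemma \ref{slide} again, $U\leq V_\tau$ for $\tau>\tau_0$ and $U\geq V_\tau$ for $\tau<\tau_0$. Thus $U=V_{\tau_0}$.

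(ii) Let $U$ be a fast front with speed $c'>c$. Then $V$ is a supersolution for the speed $c'$. By Proposition \ref{tails}, $\limsup_{z\to+\infty}U/V_\tau\leq c/c'<1$ for every $\tau$. This contradicts Lemma \ref{slide}.
\end{proof}

\begin{proposition}\label{speed}
Let $\tilde f\leq f$, and let $\tilde U$ be a monotone fast front with speed $\tilde c$ for the nonlinearity $\tilde f$. Then every front for $f$ has speed at least $\tilde c$.
\end{proposition}
\begin{proof}
Let $V$ be a front for $f$ with speed $c<\tilde c$. By \eqref{duh}, $\tilde U\leq\cT_{\tilde c}\tilde U\leq\cT_c\tilde U$. By Proposition \ref{tails}, $\limsup_{z\to+\infty}\tilde U/V_\tau\leq c/\tilde c<1$ for every $\tau$. This contradicts Lemma \ref{slide}.
\end{proof}

\section{Existence of pulsating fronts}\label{s4}
We now construct the fronts and complete the proofs of Theorems \ref{T1} and \ref{T2}. Condition \eqref{C} is in force.

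\subsection{Two estimates in truncated cylinders}
For $n\geq1$ and $c>0$, we consider functions $U:\Omega\to[0,1]$ such that
\begin{equation}\label{trunc}
U=1\ \text{ for }z<-n,\qquad U=\cT_cU\ \text{ for }|z|\leq n,\qquad U=0\ \text{ for }z>n .
\end{equation}
Let $\psi(z)$ be the multiple of $\int_z^\infty(1+y^2)^{-s}dy$ with $\psi(0)=1$. There are constants $C_1,C_2$ such that
\begin{equation}\label{psi}
|(-\partial_z^2)^s\psi|\leq C_1|\psi'|\ \text{ in }\R,\qquad\psi^{p_s}\leq C_2|\psi'|\ \text{ in }[0,\infty).
\end{equation}
Indeed, for large $|z|$, the increments shorter than $|z|/2$ contribute $O(|z|^{1-4s})$ to $(-\partial_z^2)^s\psi$, and the others contribute $O(|z|^{-2s})$. The second inequality holds because $(2s-1)p_s=2s$.

\begin{lemma}\label{upper}
Let $U$ satisfy \eqref{trunc}. Suppose that $f(x,U)\leq KU^{p_s}$ for $z>z_0$, where $z_0\geq-n$. If $\lambda>0$ and $c>C_1\lambda^{1-2s}+C_2K\lambda$, then $U(z,x)\leq\psi((z-z_0)/\lambda)$ in $\Omega$.
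\end{lemma}
\begin{proof}
Put $\Psi^\tau(z)=\psi((z-\tau)/\lambda)$ and $H^\tau=-c\,\partial_z\Psi^\tau+(-\partial_z^2)^s\Psi^\tau$. By \eqref{psi}, $H^\tau>0$ in $\R$ and $H^\tau>K(\Psi^\tau)^{p_s}$ for $z\geq\tau$. Let $\tau$ be the least number in $[z_0,\infty)$ with $U\leq\Psi^\tau$. It exists, since $U\leq\Psi^\tau$ whenever $\tau\geq n$.

For $z\leq\tau$ we have $g(\cdot,U)\leq1\leq\Psi^\tau$. For $z>\tau$ we have $g(\cdot,U)\leq\Psi^\tau+K(\Psi^\tau)^{p_s}/L$. Hence $g(\cdot,U)<\Psi^\tau+H^\tau/L$ everywhere, and \eqref{duh} gives $\cT_cU<\Psi^\tau$. On the compact set $\{|z|\leq n\}$, this strict inequality persists when $\tau$ is slightly decreased. Outside this set, $U\leq\Psi^{\tau'}$ for every $\tau'\geq z_0$. So $\tau=z_0$.
\end{proof}

\begin{lemma}\label{lower}
Let $\eta\in(\theta,1)$. There is $R\geq1$, independent of $e$ and $n$, such that every solution of \eqref{trunc} with $c=1/R$ satisfies $U\geq\eta$ for $z\leq n-R$.
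\end{lemma}
\begin{proof}
By \eqref{heat} and \ref{F1}, there is $\mu\in(0,1)$ such that
\begin{equation}\label{gain}
L^{-1}\E\big[f(x+X_\zeta,\eta)\one_{\{\xi\leq-1\}}\big]\geq\mu\qquad\text{for all $x$, all $e$ and all }c\in(0,1].
\end{equation}
Let $T_j$ be the partial sums of independent copies of $\zeta$. In $j$ steps, the Markov chain with transition operator $\cK_c$ moves by $S_j=cT_j+Y_{T_j}$ in the variable $z$. The symmetric walk $Y_{T_j}$ is almost surely unbounded below, and its law does not depend on $e$. So there are $k$ and $R\geq1$ such that, with probability at least $1-\mu$,
$$
T_k\leq R,\qquad\min_{j\leq k}Y_{T_j}\leq-2,\qquad\max_{j\leq k}Y_{T_j}\leq R-2 .
$$
On this event, and for $c=1/R$, we have $\min_{j\leq k}S_j\leq-1$ and $\max_{j\leq k}S_j\leq R-1$.

Suppose that $U\geq\eta$ for $z\leq z_1$, where $z_1\leq n-R$. The function $\Phi=\min(U,\eta)$ satisfies $\Phi\geq\cK_c\Phi$ for $z\leq n$. Start the chain from a point with $z\leq z_1+1$. With probability at least $1-\mu$, it visits $\{z\leq z_1\}$ at a positive time before leaving $\{z\leq n\}$. Optional stopping then gives $\cK_c\Phi\geq(1-\mu)\eta$ for $z\leq z_1+1$. On the other hand,
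$$
g(x,U)\geq\Phi+L^{-1}f(x,\eta)\one_{\{z\leq z_1\}} .
$$
By \eqref{gain}, $\cT_cU\geq(1-\mu)\eta+\mu\geq\eta$ for $z\leq z_1+1$. So $U\geq\eta$ there. Induction from $z_1=-n-1$ proves the lemma.
\end{proof}

\subsection{Construction of the fast front}
\begin{proposition}\label{exist}
Assume \textup{(I)}, or \textup{(P)} with $p>p_s$. In every direction there is a monotone fast front. Its speed lies in an interval $[c_-,c_+]\subset(0,\infty)$ independent of the direction, and $c_+$ depends only on $s$ and on a constant $K$ such that $f\leq Ku^{p_s}$.
\end{proposition}
\begin{proof}
Fix $\eta\in(\theta,1)$ and let $R$ be given by Lemma \ref{lower}. Put $c_-=1/R$ and $c_+=2+C_1+C_2K$. Choose $\lambda>0$, and then $K'>0$, such that $c_->C_1\lambda^{1-2s}+C_2K'\lambda$. Since $f=o(u^{p_s})$ as $u\to0$, there is $\eta_0\in(0,\eta)$ such that $f\leq K'u^{p_s}$ for $u\leq\eta_0$.

Let $E_n$ be the closed convex set of continuous functions $[-n,n]\times\T^N\to[0,1]$ which are nonincreasing in $z$. We extend them by $1$ on the left and by $0$ on the right. Let $\Pi$ be the projection of $\R$ onto $[c_-,c_+]$. The map
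$$
(U,c)\longmapsto\Big(\cT_cU\big|_{|z|\leq n},\ \Pi\big(c+\max_x\cT_cU(0,x)-\eta_0\big)\Big)
$$
is continuous and compact from $E_n\times[c_-,c_+]$ into itself. By Schauder's theorem it has a fixed point $(U_n,c_n)$, and $U_n$ satisfies \eqref{trunc} with $c=c_n$.

If $\max U_n(0,\cdot)>\eta_0$, then $c_n=c_+$. In that case Lemma \ref{upper}, with $z_0=-n$ and $\lambda=1$, gives $U_n(0,\cdot)\leq\psi(n)$. If $\max U_n(0,\cdot)<\eta_0$, then $c_n=c_-$, and Lemma \ref{lower} gives $U_n(0,\cdot)\geq\eta$ when $n\geq R$. Both are absurd for large $n$. Hence $\max U_n(0,\cdot)=\eta_0$. Lemma \ref{upper}, now with $z_0=0$ and the constant $K'$, yields $U_n\leq\psi(z/\lambda)$.

Along a subsequence, $c_n\to c$ and $U_n\to U$ locally uniformly. The limit solves \eqref{fix}, is nonincreasing in $z$, and satisfies $\max U(0,\cdot)=\eta_0$ and $U\leq\psi(z/\lambda)$. It is a front by Lemma \ref{mono}, and it is fast by Proposition \ref{tails}.
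\end{proof}

\subsection{Completion of the proofs of Theorems \ref{T1} and \ref{T2}}
All fronts have positive speed, by Proposition \ref{nonex} below, whose proof uses only \eqref{duh}.

\emph{Case \textup{(I)}.} All fronts are fast. By Propositions \ref{uniq}(ii) and \ref{speed}, they all have the speed of the front given by Proposition \ref{exist}.

\emph{Case \textup{(P)}: the minimal speed.} Let $\chi$ be a smooth nondecreasing function which vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For large $j$, the nonlinearities $f_j=\chi(ju)f$ are of type (I), and they increase uniformly to $f$. Let $U_j$ be their monotone fronts, translated so that $\max U_j(0,\cdot)=1/2$, and let $c_j(e)$ be their speeds. These speeds are nondecreasing in $j$ by Proposition \ref{speed}. They are bounded by a common constant $c_+$, since $f_j\leq f\leq Ku^{p_s}$.

By \eqref{duh} and equicontinuity, a subsequence of $U_j$ converges to a nonincreasing solution $U^*$ of \eqref{fix}, with speed $\lim c_j(e)$ and with $\max U^*(0,\cdot)=1/2$. Since $\theta=0$, Lemma \ref{mono} shows that $U^*$ is a front. By Proposition \ref{speed}, no front is slower. Thus
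\begin{equation}\label{approx}
c^*(e)=\lim_{j\to\infty}c_j(e),
\end{equation}
and $c^*(e)$ lies between two positive constants independent of $e$.

\emph{Case \textup{(P)}: larger speeds.} Let $c>c^*(e)$, so that $U^*$ is a supersolution for the speed $c$. For $\varepsilon\in(0,1)$, set
$$
V_0=\varepsilon\one_{\{z\leq0\}},\qquad V_{k+1}=\max(V_0,\cT_cV_k).
$$
These functions are nonincreasing in $z$, increase with $k$, and stay below a translate of $U^*$. Their limit satisfies $V=\max(V_0,\cT_cV)$ and $V(+\infty,\cdot)=0$. The function $q=V(-\infty,\cdot)$ satisfies $q\geq\varepsilon$, hence $q=\cT_cq$, and so $q\equiv1$ by Lemma \ref{mono}. Moreover $0\leq V-\cT_cV\leq\varepsilon$. Translate $V$ so that $\max\cT_cV(0,\cdot)=1/2$, and let $\varepsilon\to0$. By equicontinuity and Lemma \ref{mono}, we obtain a monotone front with speed $c$.

This proves Theorem \ref{T2}. It also shows that every admissible speed carries a monotone front. Uniqueness then follows from Proposition \ref{uniq}(i), and $\partial_tu>0$ from Lemma \ref{mono}.

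It remains to identify the tails when $p>p_s$. The fast front of Proposition \ref{exist} has speed $c^*(e)$, by Proposition \ref{speed}. Fronts with larger speed are not fast, by Proposition \ref{uniq}(ii). Proposition \ref{tails} now gives all the asymptotics of Theorem \ref{T1}.\qed

\section{Nonexistence of pulsating fronts}\label{s5}
\begin{proposition}\label{nonex}
If a pulsating front with speed $c$ exists, then $s>1/2$ and $c>0$.
\end{proposition}
\begin{proof}
Since $f\geq0$, \eqref{duh} gives $\overline U(z)\geq\E\,\overline U(z+cT+Y_T)$. Recall that $Y_T$ has the law of $T^{1/2s}Y_1$. Suppose that $s\leq1/2$ or $c<0$. For every $M$, the probability $\PP(cT+Y_T\leq-M)$ converges as $T\to\infty$ to a number $m>0$ which does not depend on $M$. Indeed $m=1/2$ if $s<1/2$, $m=\PP(Y_1<-c)$ if $s=1/2$, and $m=1$ if $s>1/2$ and $c<0$. Since $U(-\infty,\cdot)=1$, it follows that $\overline U\geq m$ in $\R$. This contradicts $U(+\infty,\cdot)=0$.
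\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that a front exists. By Proposition \ref{nonex}, $s>1/2$ and $c>0$, so only case (P) needs further attention. Lemma \ref{crude} gives $F\geq C^{-1}z^{-p(2s-1)}$ for large $z$. Hence $p(2s-1)>1$ and $I\geq C^{-1}z^{1-p(2s-1)}$. The same lemma gives $I=O(z^{-1/(p-1)})$. Therefore $p(2s-1)-1\geq1/(p-1)$, which means $p\geq p_s$.
\end{proof}

\section{Spreading of compactly supported solutions}\label{s6}
We assume \eqref{C}. For $\eta\in(\theta,1)$, let $v_\eta$ be the solution with constant initial datum $\eta$. It is periodic in $x$ and nondecreasing in $t$, and it converges uniformly to a periodic steady state $q\geq\eta$. Integrating the equation over $\T^N$ gives $f(\cdot,q)\equiv0$. So $q$ is constant, and $q\equiv1$.

\begin{lemma}\label{planar}
Let $\eta\in(\theta,1)$ and $0<c'<c^*(e)$. The solution $w$ with initial datum $\eta\one_{\{x\cdot e\leq0\}}$ satisfies $\inf_{x\cdot e\leq c't}w(t,x)\to1$ as $t\to+\infty$.
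\end{lemma}
\begin{proof}
By \eqref{approx} and comparison, we may assume (I). Let $\phi(t,x)$ be the front with direction $e$, and fix $\lambda\in(c'/c^*(e),1)$. Extend $f$ by $0$ for $u<0$. In the spirit of \cite{FM}, consider $v(t,x)=\phi(\lambda t-t_0,x)-\varepsilon$. It satisfies
$$
\partial_tv+(-\Delta)^sv-f(x,v)=f(x,\phi)-f(x,\phi-\varepsilon)-(1-\lambda)\partial_t\phi .
$$
The right side is nonpositive where $\phi\leq\theta$. If $\varepsilon\leq\delta/2$, it is also nonpositive where $\phi\geq1-\delta/2$. Elsewhere $\partial_t\phi$ is bounded below by a positive constant. So $v$ is a subsolution for all small $\varepsilon>0$.

Choose $T$ such that $v_\eta(T,\cdot)\geq1-\varepsilon/2$. By \eqref{dep}, $w(T,\cdot)\geq1-\varepsilon$ in a half-space $\{x\cdot e\leq-M\}$. Hence $w(T,\cdot)\geq v(0,\cdot)$ if $t_0$ is large. By comparison,
$$
\liminf_{t\to+\infty}\ \inf_{x\cdot e\leq c't}w(t,x)\geq1-\varepsilon ,
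$$
and $\varepsilon$ is arbitrarily small.
\end{proof}

\begin{proposition}\label{body}
Let $D$ be a compact convex neighbourhood of $0$ with $C^1$ boundary, contained in the interior of $\cW$. Let $\theta<\eta'<\eta<1$. There is $R>0$ such that every solution whose initial datum is continuous and at least $\eta$ in $2RD$ satisfies $u(t,\cdot)>\eta'$ in $(R+t)D$ for all $t\geq0$.
\end{proposition}
\begin{proof}
Otherwise there are $R_n\to\infty$, solutions $u_n$, and first times $t_n>0$ at which $u_n(t_n,x_n)=\eta'$ for some $x_n\in\rho_nD$, where $\rho_n=R_n+t_n$. Comparing $u_n$ with $v_\eta\geq\eta$ by means of \eqref{dep}, we see that $t_n\to\infty$.

We may assume that $x_n/\rho_n\to y\in D$. If $y\in\partial D$, let $e$ be the outer normal at $y$. Otherwise let $e$ be arbitrary. Put $c'=\max_{x\in D}x\cdot e$, so that $0<c'<c^*(e)$. Fix $T>0$. For large $n$, the set $(\rho_n-T)D-x_n$ contains any given compact subset of $\{x\cdot e<-c'T\}$. This is clear if $y$ is interior. If $y\in\partial D$, it follows by expanding the gauge of $D$, whose gradient at $y$ is $e/c'$.

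Choose $k_n\in\Z^N$ within distance $\sqrt N$ of $x_n-(c'T+2\sqrt N)e$. For large $n$, we then have $u_n(t_n-T,k_n+\cdot)\geq\eta'$ on any given compact subset of $\{x\cdot e\leq0\}$. Let $w$ be the solution of Lemma \ref{planar} for the level $\eta'$. By periodicity and \eqref{dep},
$$
\eta'=\lim_{n\to\infty}u_n(t_n,x_n)\geq\inf\{w(T,x):\ x\cdot e\leq c'T+3\sqrt N\}.
$$
The right side tends to $1$ as $T\to\infty$, by Lemma \ref{planar} applied with a speed in $(c',c^*(e))$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $\eta'\in(\theta,\eta)$. Under the assumptions of Proposition \ref{body}, $u(t,tx)\to1$ uniformly for $x$ in compact subsets of the interior of $D$. Indeed, for fixed $T$, we have $u(t-T,\cdot)\geq\eta'$ on balls centred at $tx$ whose radii tend to infinity. By \eqref{dep}, the lower limit of $u(t,tx)$ is at least $\min v_{\eta'}(T,\cdot)$, which tends to $1$ as $T\to\infty$.

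Apply this first with $D$ a small ball. We obtain a radius $\rho$ for which $u\to1$ locally uniformly. Restarting from a late time, we may then take any $D$ allowed in Proposition \ref{body}. Such sets exhaust the interior of $\cW$, and the first limit follows.

For each $e$, the datum $u_0$ lies below a translate of the front with speed $c^*(e)$. So $u(t,tx)\to0$ uniformly in $\{x\cdot e\geq c^*(e)+\varepsilon\}$ for every $\varepsilon>0$. For each $\lambda>1$, finitely many of these half-spaces cover $\partial(\lambda\cW)$, by compactness, and hence also the complement of $\lambda\cW$. This gives the second limit.
\end{proof}

\appendix
\section{Proof of Lemma \ref{kernel}}
(i) Let $v$ be either $u$ or $1-u$. Then $v\geq0$ and $|\partial_tv+(-\Delta)^sv|\leq Lv$. Hence, for $T>0$,
$$
e^{-LT}P_T*v(t_0,\cdot)\leq v(t_0+T,\cdot)\leq e^{LT}P_T*v(t_0,\cdot).
$$
Given $z\in\R$ and $x,x'\in[0,1]^N$, define $t,t'$ by $z=x\cdot e-ct=x'\cdot e-ct'$. Then $|t-t'|\leq\sqrt N/c$. Take $t_0=\min(t,t')-1$. By \eqref{heat}, $P_{t-t_0}(x-y)\asymp P_{t'-t_0}(x'-y)$ uniformly in $y$. So $v(t,x)\asymp v(t',x')$, which is the claim.

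(ii) For $r\geq1$, \eqref{heat} gives $Q_t(r+ct)\asymp t(r+t)^{-1-2s}$. Integrating in $t$, we get $G(r)\asymp r^{1-2s}$.

Let now $r\leq1$ and $t_0=\max(-r,0)/c$. The times $t\leq1$ contribute at most $C\int_0^1t^{-1/2s}dt$, which is finite. The times $t\geq1$ with $|t-t_0|\geq t_0/2$ satisfy $|r+ct|\geq ct/3$, and contribute at most $C\int_1^\infty t^{-2s}dt$. The remaining times contribute at most
$$
Ct_0\int_\R\big(t_0^{1/2s}+|\tau|\big)^{-1-2s}d\tau\leq C .
$$
So $G$ is bounded. If $t_0\geq1$, the interval $[t_0,t_0+t_0^{1/2s}]$ contributes at least a positive constant. If $t_0\leq1$, so does the interval $[1,2]$.\qed

\end{document}
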